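\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\md}{\mathrm{mod}\,}

\title{The solutions of the wall-crossing formula\\
for motivic Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagao's wall-crossing formula compares the motivic Donaldson-Thomas series
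of a quiver with potential before and after a mutation. We regard these
formulas, along all mutation sequences, as a system of equations, and solve
the system for every quiver without loops and $2$-cycles. The solutions form
an affine space with one coordinate for each nonzero nonnegative integral
tropical frieze. The Donaldson-Thomas series of any finite non-degenerate
potential is a solution. Hence it is independent of the potential in every
dimension vector which does not lie above a frieze.
\end{abstract}

\section*{Introduction}

The motivic Donaldson-Thomas (DT) invariants of a quiver with potential (QP)
are collected in one series in a quantum torus \cite{KS1,KS2}. Kontsevich and
Soibelman predicted that a mutation changes this series by two quantum
dilogarithms. Nagao \cite{Na} proved the formula for a QP with a cut at a
strict source, and asked for a treatment of arbitrary generic potentials.

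The formula can be strong enough to compute all the invariants. If the quiver
has a reddening sequence, that is, a mutation sequence which ends at the seed
whose $g$-vectors are the negatives of the initial ones, then the series is a
finite product of quantum dilogarithms and their inverses \cite{Ke}. In this
case the stability scattering diagram agrees with the cluster scattering
diagram \cite{Qin,Mou}. For other quivers the comparison of the two diagrams,
raised in \cite{KS3}, has been made example by example. They differ by a
central wall for the once-punctured torus \cite{CMQ}. The attractor
invariants, which measure the difference, are studied for local
$\mathbb{P}^2$ in \cite{BDLP} and for local toric del Pezzo surfaces in
\cite{Xi}. See also \cite{Fei,Ga}.

In this article we determine, for every quiver, exactly how much of the DT
series is fixed by the wall-crossing formula and how much is left free.

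\section*{Main result}

Let $Q$ be a finite quiver without loops and $2$-cycles, with vertex set $I$.
We put $N=\Z_{\ge0}^I$ and write $e_i$ for the unit vectors. For $v\in\Z^I$
and $k\in I$ we put
\[
\inn_k(v)=\sum_{i\to k}v_i,\qquad \out_k(v)=\sum_{k\to j}v_j,
\]
where the sums run over arrows. We use two maps from $\Z^I$ to itself. Both
change only the $k$-th coordinate:
\[
\phi_k(v)_k=\out_k(v)-v_k,\qquad
\mu_k(v)_k=\min\{\inn_k(v),\out_k(v)\}-v_k .
\]
Their values are regarded as vectors for the Fomin-Zelevinsky mutation
$Q'=\mu_kQ$.

Let $G_Q$ be the group of series with constant term $1$ in the motivic torus
of $Q$, with coefficients in a ring $R$, and let $\E_k$ be the motivic
dilogarithm at the vertex $k$ (\S\ref{sub_torus}). The wall-crossing formula
for $\A\in G_Q$ and $\A'\in G_{Q'}$ is
\begin{equation}\label{WC}
\phi_k\bigl(\A\cdot\E_k^{-1}\bigr)=\E_k^{-1}\cdot\A'. \tag{WC}
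\end{equation}
It includes the assertion that the left hand side is supported on $N$.

Attach quivers $Q_t$ to the vertices of the $I$-regular tree in the usual way,
with $Q$ at the root. We call $\A\in G_Q$ a {\it solution} if there are
$\A_t\in G_{Q_t}$, equal to $\A$ at the root, which satisfy \eqref{WC} along
every edge in both directions. The series $\A_t$ are then determined by $\A$.

A {\it frieze} of $Q$ is a nonzero $v\in N$ which stays in $N$ under every
sequence of the maps $\mu_k$. Let $\F(Q)$ be the set of friezes. Finally, let
$a_v(\A)\in R$ denote the attractor invariants of $\A$
(Definition \ref{defn_att}).

\begin{thm}\label{thm_main}
A series $\A\in G_Q$ is a solution if and only if
\begin{itemize}
\item[\textup{(S1)}] $a_{ne_i}(\A)=a_{ne_i}(\E_i)$ for all $i\in I$ and
$n\ge1$, and
\item[\textup{(S2)}] $a_v(\A)=0$ for every $v$ which is neither a multiple of
a unit vector nor a frieze.
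\end{itemize}
The map $\A\mapsto(a_v(\A))_{v\in\F(Q)}$ is a bijection from the set of
solutions onto $R^{\F(Q)}$.
\end{thm}

Let $\A^\circ_Q$ be the solution which corresponds to $0$. It is the series
of the quantum cluster scattering diagram. We call a vector {\it central} if
$\inn_k(v)=\out_k(v)$ for all $k$, and a series {\it central} if it is
supported on central vectors.

\begin{cor}\label{cor_main}
The solution is unique if and only if $Q$ has no frieze. Every solution is
the product of $\A^\circ_Q$ and a central series if and only if every frieze
is central.
\end{cor}

For three vertices we carry this out completely (Theorem \ref{thm_three}).
The solution is unique exactly for the mutation-acyclic quivers. For the
Markov quiver it is unique up to a central factor. In all the other cases
there are infinitely many non-central parameters.

The second theorem is about potentials. It needs neither a cut nor the
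finiteness of the mutated potentials.

\begin{thm}\label{thm_pot}
Let $W$ be a finite potential on $Q$ which is non-degenerate in the sense of
\textup{\cite{DWZ}}. Then the refined DT series $\A_{Q,W}$ of nilpotent
modules is a solution. Its coefficient at $v$ equals that of $\A_Q^\circ$
unless there is a frieze $w\le v$.
\end{thm}

Here $w\le v$ means $v-w\in N$. We prove the theorem for any series which
counts modules over a non-degenerate formal potential in a weak sense
(Theorem \ref{thm_count}).

\section*{Sketch of the proof}

\noindent{\it\underline{First step}}

\smallskip
Every weight $\theta$ splits an element of $G_Q$ into three factors, in the
way the Harder-Narasimhan filtration splits a module. The attractor invariant
$a_v$ is read off from the middle factor for the weight $\langle v,-\rangle$.
These invariants are a coordinate system on $G_Q$. Outside the multiples of
$e_k$, the coordinate $a_v$ is unchanged by multiplication with $\E_k$ from
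one side, and the side depends on the sign of $\inn_k(v)-\out_k(v)$.

\medskip
\noindent{\it\underline{Second step}}

\smallskip
The two formulas along one edge say that $\A\E_k^{-1}$ is supported on
$\{v_k\le\out_k(v)\}$ and that $\E_k^{-1}\A$ is supported on
$\{v_k\le\inn_k(v)\}$. By the first step they force $a_v(\A)=0$ when
$v_k>\min\{\inn_k(v),\out_k(v)\}$, unless $v$ is a multiple of $e_k$.

The main point is the converse (Proposition \ref{prop_edge}). In each degree,
the vanishing of the attractor invariants gives the stronger of the two
support conditions. In the same degree, conjugation by the dilogarithm is
multiplication by a polynomial, and it gives the other condition. It follows
that a mutation only permutes the attractor invariants, by the map $\mu_k$.
So the system \eqref{WC} decouples in these coordinates.

\medskip
\noindent{\it\underline{Third step}}

\smallskip
If $a_v(\A_{Q,W})\ne0$, there are semistable modules for weights arbitrarily
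close to $\langle v,-\rangle$. They survive every mutation, and their
dimension vectors follow the maps $\mu_k$. Hence $v$ is a multiple of a unit
vector or a frieze.

\section*{Comments}

\begin{itemize}
\item[(a)] The attractor coordinates are the initial data of Kontsevich and
Soibelman \cite{KS3}; see also \cite[\S1.2]{GHKK} and \cite{MP}. That the
particular series $\A_Q^\circ$ is a solution is a form of the mutation
invariance of the cluster scattering diagram \cite{GHKK,DMa}. Manschot,
Pioline and Sen \cite{MPS} proposed that single-centered indices are
transported by a piecewise linear rule of the same kind. The transport of
semistable modules in the third step is in \cite{Mou}. The new result here is
the determination of all the solutions.

\item[(b)] Friezes are the nonnegative integral tropical points of the cluster
$\mathcal{A}$-variety \cite{FG}. The name follows \cite{Guo}, where the
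maximum is used instead of the minimum. Theorem \ref{thm_main} is similar in
spirit to Qin's description of all the bases of an upper cluster algebra
which are compatible with mutations \cite{Qin}.

\item[(c)] The quiver of local $\mathbb{P}^2$ has non-central friezes
(Example \ref{ex_P2}). So the vanishing of its non-central attractor
invariants away from the vertices \cite{BDLP} cannot be deduced from
\eqref{WC} alone, even if all mutation sequences are used.

\item[(d)] We do not compute the values $a_v(\A_{Q,W})$ at the friezes for a
generic potential, and we do not claim that they are nonzero. Thus, when $Q$
has a frieze, our results locate the undetermined part of the DT series but do
not evaluate it.
\end{itemize}

\section{Attractor invariants}

\subsection{Motivic torus}\label{sub_torus}

Let $R\neq0$ be a commutative $\Q$-algebra with a unit $\LL^{1/2}$ such that
$\LL^n-1$ is a unit for all $n\ge1$. Examples are the localized motivic ring
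of \cite{Na} tensored with $\Q$, and the fields of rational functions or
Laurent series in $\LL^{1/2}$.

Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows
$j\to i$. Define a skew-symmetric form by $\langle e_i,e_j\rangle=b_{ij}$.
Then
\begin{equation}\label{eq_pair}
\langle v,e_k\rangle=\inn_k(v)-\out_k(v).
\end{equation}
The motivic torus is $\prod_{v\in N}R\,y_v$ with the product\footnote{With
this sign, subobjects stand on the right in a Harder-Narasimhan product.}
\[
y_v\,y_w=\LL^{\langle v,w\rangle/2}\,y_{v+w}.
\]
We write $[y_v]f$ for the coefficient of $y_v$ in $f$. The logarithm is a
bijection from $G_Q$ onto the series without constant term. We put
\[
\E(y)=\sum_{n\ge0}\frac{\LL^{n^2/2}}{[\mathrm{GL}_n]}\,y^n
=\sum_{n\ge0}\frac{\LL^{n/2}\,y^n}{(\LL-1)\cdots(\LL^n-1)},
\qquad \E_k=\E(y_{e_k}).
\]
A comparison of coefficients gives
\begin{equation}\label{eq_func}
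\E(\LL y)=(1+\LL^{1/2}y)\,\E(y).
\end{equation}

Write $[b]_+=\max\{b,0\}$. The matrix of $Q'=\mu_kQ$ has $b'_{kj}=-b_{kj}$ and
\[
b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[b_{ki}]_+b_{kj}\qquad(i,j\ne k).
\]
We have $\phi_k(e_k)=-e_k$ and $\phi_k(e_j)=e_j+[b_{kj}]_+e_k$ for $j\ne k$.
Hence $\phi_k$ carries the form of $Q$ to the form of $Q'$. It acts on series
by $y_v\mapsto y_{\phi_k(v)}$.

\subsection{Factorization}

Let $\theta\colon\Z^I\to\R$ be a linear map. We call it a {\it weight}. Every
$g\in G_Q$ has a unique factorization
\[
g=g^\theta_-\,g^\theta_0\,g^\theta_+
\]
such that the logarithms of the three factors are supported on
$\{\theta<0\}$, $\{\theta=0\}$ and $\{\theta>0\}$ respectively. Indeed, by the
Baker-Campbell-Hausdorff formula, $[y_v]\log g$ is the sum of the coefficient
of $y_v$ in exactly one of the three logarithms and of terms which involve
only smaller vectors. So the factors are constructed by induction on $v$.

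\begin{defn}\label{defn_att}
For $0\ne v\in N$ we put $\theta_v=\langle v,-\rangle$ and
\[
a_v(g)=[y_v]\log g_0^{\theta_v}.
\]
\end{defn}

For a DT series, $a_v$ is the rational attractor invariant of \cite{MP}
divided by $\LL^{1/2}-\LL^{-1/2}$, up to sign conventions. The inductive
construction shows that
\begin{equation}\label{eq_tri}
a_v(g)=[y_v]\log g+P_v ,
\end{equation}
where $P_v$ is a universal linear combination of the products
$\prod_{j=1}^r[y_{w_j}]\log g$ with $r\ge2$ and $w_1+\dots+w_r=v$.

\begin{lem}\label{lem_coord}
\begin{itemize}
\item[\textup{(1)}] The map $g\mapsto(a_v(g))_v$ is a bijection
$G_Q\to R^{N\setminus0}$. The coefficient $[y_v]g$ depends only on the
$a_w(g)$ with $w\le v$.
\item[\textup{(2)}] Let $g$ be supported on a submonoid $C\subset N$. Then
$a_v(g)=0$ for $v\notin C$. Let $\phi$ be a lattice automorphism which carries
the form of $Q$ to the form of another quiver and satisfies $\phi(C)\subset N$.
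Then $a_{\phi(v)}(\phi(g))=a_v(g)$ for $0\neq v\in C$.
\item[\textup{(3)}] We have $a_{ne_k}(g)=a_{ne_k}(\E_k)$ for all $n\geq 1$ if
and only if the part of $g$ supported on $\Z e_k$ is $\E_k$.
\end{itemize}
\end{lem}
\begin{proof}
(1) follows from \eqref{eq_tri}. In (2), the three factors of $g$ are
supported on $C$ by their construction. The map $\phi$ sends them to the
factors of $\phi(g)$ for the weight $\theta_v\circ\phi^{-1}=\theta_{\phi(v)}$.
In (3), only multiples of $e_k$ contribute to $a_{ne_k}$, and $\theta_{ne_k}$
vanishes on them. So $a_{ne_k}(g)=[y_{ne_k}]\log g$.
\end{proof}

\begin{lem}\label{lem_add}
Fix $0\ne v\in N$.
\begin{itemize}
\item[\textup{(1)}] The map $h\mapsto[y_v]\log h$ is a homomorphism on the
subgroup of series supported on $\{\theta_v=0\}$.
\item[\textup{(2)}] If $\log h$ is supported on $\{\theta_v>0\}$, or is
supported on $\{\theta_v=0\}$, then $a_v(gh)=a_v(g)+[y_v]\log h$.
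\item[\textup{(3)}] If $\log h$ is supported on $\{\theta_v<0\}$, or is
supported on $\{\theta_v=0\}$, then $a_v(hg)=a_v(g)+[y_v]\log h$.
\end{itemize}
\end{lem}
\begin{proof}
If $w+w'=v$ and $\theta_v(w)=0$, then
$\langle w,w'\rangle=\langle w,v\rangle=0$. So no commutator of series
supported on $\{\theta_v=0\}$ contains $y_v$. Now (1) follows from the
Baker-Campbell-Hausdorff formula.

In the first case of (2), the middle factor does not change, and
$[y_v]\log h=0$ because $\theta_v(v)=0$. In the second case, the
factorization of $gh$ is $g_-\cdot(g_0h)\cdot(h^{-1}g_+h)$, and we apply (1).
The proof of (3) is the same.
\end{proof}

\section{Friezes}

\subsection{Friezes and cluster variables}

The numbers $\inn_k(v)$ and $\out_k(v)$ do not depend on $v_k$, and they are
interchanged when $Q$ is replaced by $\mu_kQ$. Hence the maps $\mu_k$ for $Q$
and for $\mu_kQ$ are inverse to each other. They give a bijection between
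$\F(Q)$ and $\F(\mu_kQ)$.

We call a positive multiple of a unit vector {\it axial}. Since there are no
$2$-cycles, we have
\begin{equation}\label{eq_axial}
\mu_k(ne_i)=ne_i\quad(i\ne k),\qquad \mu_k(ne_k)=-ne_k\qquad(n\ge0).
\end{equation}
So an axial vector is not a frieze. Moreover, if $v\in N$ is nonzero and not
axial, then $\mu_k(v)$ is nonzero and not axial.

\begin{prop}\label{prop_newton}
A nonzero $v\in N$ is a frieze if and only if $v\cdot m\ge0$ for every
monomial $x^m$ which occurs in the Laurent expansion, in the initial cluster,
of a cluster variable of the coefficient-free cluster algebra of $Q$. In
particular, $\F(Q)\cup\{0\}$ is the set of lattice points of a closed convex
cone.
\end{prop}
\begin{proof}
Let $\nu$ be the valuation on $\Q(x_i\mid i\in I)$ whose value on a Laurent
polynomial is the minimum of $v\cdot m$ over its monomials $x^m$. For
subtraction-free rational functions we have
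$\nu(f+g)=\min\{\nu(f),\nu(g)\}$. By the exchange relations, the values of
$\nu$ on the clusters are therefore the iterated images of $v$ under the maps
$\mu_k$.
\end{proof}

\begin{cor}\label{cor_red}
If the $g$-vectors of $Q$ lie in no closed half-space through the origin,
then $\F(Q)=\emptyset$. This holds if $Q$ has a reddening sequence.
\end{cor}
\begin{proof}
Cluster variables have nonnegative Laurent coefficients \cite{LS,GHKK}. So
the monomial whose exponent is the $g$-vector does not cancel when the
principal coefficients are set to $1$. Now apply
Proposition \ref{prop_newton}. If $Q$ has a reddening sequence, all the
vectors $\pm e_i$ are $g$-vectors.
\end{proof}

\subsection{Example : quivers with three vertices}

The Markov quiver is the oriented triangle with two arrows on each side.

\begin{thm}\label{thm_three}
Assume that $Q$ has three vertices.
\begin{itemize}
\item[\textup{(1)}] If $Q$ is mutation-acyclic, it has no frieze.
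\item[\textup{(2)}] The friezes of the Markov quiver are the positive
multiples of the central vector $(1,1,1)$.
\item[\textup{(3)}] In all the other cases, $Q$ has infinitely many
non-central friezes.
\end{itemize}
\end{thm}
\begin{proof}
(1) We may assume that $Q$ is acyclic. The support of a nonzero $v\in N$
contains a vertex $k$ with $\inn_k(v)=0$. Then $\mu_k(v)\notin N$.

(2) In every seed we have $\mu_k(v)_k=2\min\{v_i,v_j\}-v_k$, where
$\{i,j,k\}=I$. So constant vectors are fixed. If $v$ is not constant, take a
smallest coordinate $v_j$ and a vertex $k$ with $\Delta=v_k-v_j>0$. Each of
the mutations at $k,j,k,j,\dots$ lowers the smallest coordinate by $\Delta$.

(3) Every quiver in the mutation class is an oriented triangle. Let
$\delta_k$ be the number of arrows on the side opposite to $k$. The central
vectors are those proportional to $\delta$. Put $\rho_k=v_k/\delta_k$. The
mutation at $k$ replaces $\delta_k$ by $\delta_k'=\delta_i\delta_j-\delta_k$
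and replaces $\rho_k$ by
\begin{equation}\label{eq_rho}
\rho_k'=\sigma+r(\sigma-\rho_k),\qquad
\sigma=\min\{\rho_i,\rho_j\},\quad r=\delta_k/\delta_k'.
\end{equation}
Consider
\[
\Phi=4\min_l\rho_l-\sum_l\rho_l\ \le\ \min_l\rho_l .
\]
By \eqref{eq_rho}, the mutation adds $(1-3r)(\rho_k-\sigma)$ to $\Phi$ if
$\rho_k\ge\sigma$, and adds $(3-r)(\sigma-\rho_k)$ if $\rho_k<\sigma$. So
$\Phi$ does not decrease when $r\le1/3$.

Call a vertex of the tree, other than the root, {\it expanding} if all
$\delta_l\ge3$ and the entry $M$ which was mutated last is at least twice each
of the other two. A further mutation away from the root has
$\delta'_k\ge3M-M/2$. So it has $r\le1/5$ and leads to an expanding vertex.
Thus, if $\Phi>0$ at an expanding vertex, all coordinates are positive there
and at all the vertices beyond it.

Choose the root so that the sum of the multiplicities $a\ge b\ge c$ is
minimal. Then $bc-a\ge a$, and so $c\ge2$.

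Assume $c\ge3$. After one mutation the new entry is at least $a$, so it is a
largest entry $M$. After a second mutation the new entry is at least
$3M-M=2M$. Hence all the vertices at distance two are expanding. For
$v=\delta$ we have $\Phi=1$ everywhere. By continuity, every $v\in N$ on a ray
close enough to that of $\delta$ is a frieze.

Assume $c=2$. Then $a=b$, and $a\ge3$ since $Q$ is not the Markov quiver. Let
$\delta=(a,a,2)$ and $\rho=(1,1,1+\varepsilon)$ with $\varepsilon>0$ rational.
The mutations at the first two vertices change neither $\delta$ nor $\rho$.
The mutation at the third one leads to the expanding triple $(a,a,a^2-2)$,
where $\Phi>0$ for small $\varepsilon$. Clearing denominators, we obtain
non-central friezes.
\end{proof}

\begin{ex}\label{ex_P2}
The quiver of local $\mathbb{P}^2$ has $\delta=(3,3,3)$, and the three
neighbours of the root are already expanding. For $v=(2,2,3)$ the values of
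$3\Phi$ at these neighbours are $1$, $1$ and $1/2$. So $(2,2,3)$ is a
non-central frieze.
\end{ex}

\section{Solving the wall-crossing formula}

\subsection{Conjugation by the dilogarithm}

Fix $k\in I$ and put $y=y_{e_k}$, $z=y_{-e_k}$. The {\it degree} of
$v\in\Z^I$ is its restriction $d$ to $I\setminus\{k\}$. The numbers
$\inn_k(v)$ and $\out_k(v)$ depend only on $d$, and we denote them by
$\inn(d)$ and $\out(d)$. Let $f_d$ be the part of degree $d$ of a series $f$.

Let $\phi'_k$ be the map $\phi_k$ for the quiver $Q'$, and put
\[
\bar\phi_k=(\phi_k')^{-1},\qquad \psi=\phi_k^{-1}\circ\bar\phi_k .
\]
Then
\[
\bar\phi_k(v)_k=\inn_k(v)-v_k,\qquad
\psi(v)=v+(\out_k(v)-\inn_k(v))\,e_k .
\]
In a fixed degree, conjugation by $\E(y)$ makes sense on Laurent series in
$y$, and conjugation by $\E(z)$ makes sense on Laurent series in $z$.

\begin{lem}\label{lem_conj}
Let $f$ be a finite linear combination of monomials of degree $d$, and put
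$m=|\inn(d)-\out(d)|$.
\begin{itemize}
\item[\textup{(1)}] If $\inn(d)\ge\out(d)$, then $f'=\E(y)^{-1}f\,\E(y)$ is
the product of $f$ and a polynomial of degree $m$ in $y$, and
$\E(z)f\,\E(z)^{-1}=\psi(f')$.
\item[\textup{(2)}] If $\inn(d)\le\out(d)$, then $f'=\E(y)f\,\E(y)^{-1}$ is
the product of $f$ and a polynomial of degree $m$ in $y$, and
$\E(z)f'\,\E(z)^{-1}=\psi(f)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $p_\pm(x)=\prod_{j=1}^m(1+\LL^{\pm(j-1/2)}x)$. By \eqref{eq_func},
\[
\frac{\E(\LL^mx)}{\E(x)}=p_+(x),\qquad
\frac{\E(x)}{\E(\LL^{-m}x)}=p_-(x).
\]
We also have $p_+(x)=\LL^{m^2/2}x^m\,p_-(x^{-1})$.

In (1) we have $yf=\LL^{-m}fy$ and $zf=\LL^mfz$ by \eqref{eq_pair}. In degree
$d$ the map $\psi$ is right multiplication by $\LL^{m^2/2}z^m$. Hence
$f'=f\,p_-(y)$ and
\[
\E(z)f\,\E(z)^{-1}=f\,p_+(z)=\psi(f').
\]
In (2) we have $yf=\LL^{m}fy$ and $zf=\LL^{-m}fz$, and $\psi$ is right
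multiplication by $\LL^{m^2/2}y^m$. Hence $f'=f\,p_+(y)$ and
\[
\E(z)^{-1}\psi(f)\,\E(z)=\psi(f)\,p_-(z)=f'.\qedhere
\]
\end{proof}

\subsection{One mutation}

The two formulas along the edge between $Q$ and $Q'=\mu_kQ$ are
\begin{equation}\label{eq_two}
\A'=\E_k\cdot\phi_k(\A\,\E_k^{-1}),\qquad
\A'=\bar\phi_k(\E_k^{-1}\A)\cdot\E_k .
\end{equation}
This pair of conditions is symmetric in $(Q,\A)$ and $(Q',\A')$.

\begin{prop}\label{prop_edge}
Let $\A\in G_Q$. There is $\A'\in G_{Q'}$ satisfying \eqref{eq_two} if and
only if
\begin{itemize}
\item[\textup{(i)}] $a_{ne_k}(\A)=a_{ne_k}(\E_k)$ for all $n\ge1$, and
\item[\textup{(ii)}] $a_v(\A)=0$ for all $v\in N\setminus\Z e_k$ with
$\mu_k(v)\notin N$.
\end{itemize}
In this case, for all $v\in N\setminus\Z e_k$ with $\mu_k(v)\in N$, we have
\begin{equation}\label{eq_transport}
a_{\mu_k(v)}(\A')=a_v(\A).
\end{equation}
\end{prop}
\begin{proof}
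Put $U=\A\,\E_k^{-1}$ and $V=\E_k^{-1}\A$. Consider the monoids
\[
C_\out=\{v\in N\mid v_k\le\out_k(v)\},\qquad
C_\inn=\{v\in N\mid v_k\le\inn_k(v)\}.
\]
They are $N\cap\phi_k^{-1}(N)$ and $N\cap\bar\phi_k^{-1}(N)$ respectively.
For $v\in N\setminus\Z e_k$, Lemma \ref{lem_add} and \eqref{eq_pair} give
\begin{equation}\label{eq_UV}
a_v(\A)=
\begin{cases}
a_v(U)&\text{if }\inn_k(v)\ge\out_k(v),\\
a_v(V)&\text{if }\inn_k(v)\le\out_k(v).
\end{cases}
\end{equation}

\smallskip\noindent{\it Necessity.}
Assume \eqref{eq_two}. Then $U$ is supported on $C_\out$ and $V$ is supported
on $C_\inn$. Since $C_\out\cap\Z e_k=0$, the part of $\A$ supported on
$\Z e_k$ is $\E_k$. This proves (i).

Let $v\in N\setminus\Z e_k$ satisfy $\inn_k(v)\ge\out_k(v)$. Then
$\mu_k(v)=\phi_k(v)$. If this vector is not in $N$, then $v\notin C_\out$,
and $a_v(\A)=a_v(U)=0$ by Lemma \ref{lem_coord}(2). If it is in $N$, we apply
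the second line of \eqref{eq_UV} to $Q'$, for which $\inn_k$ and $\out_k$ are
interchanged. We obtain
\[
a_{\phi_k(v)}(\A')=a_{\phi_k(v)}(\E_k^{-1}\A')
=a_{\phi_k(v)}(\phi_k(U))=a_v(U)=a_v(\A).
\]
If $\inn_k(v)\le\out_k(v)$, we argue in the same way with $V$, $C_\inn$ and
$\bar\phi_k$. This proves (ii) and \eqref{eq_transport}.

\smallskip\noindent{\it Sufficiency.}
Assume (i) and (ii), and put $X=\log U$, $Y=\log V$. By (i), both have no
part of degree $0$. Since $V=\E_k^{-1}U\,\E_k$, we have
\begin{equation}\label{eq_XY}
Y_d=\E(y)^{-1}X_d\,\E(y)
\end{equation}
for every $d$. We claim that $X_d$ is supported on $C_\out$ and $Y_d$ is
supported on $C_\inn$. In particular, both are finite sums. We use induction
on the sum of the coordinates of $d$.

Assume first that $\inn(d)\ge\out(d)$. Let $v\in N$ have degree $d$ and
satisfy $v_k>\out(d)$. Then $a_v(U)=0$ by (ii) and \eqref{eq_UV}. Consider a
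nonzero product in the term $P_v$ of \eqref{eq_tri} for $g=U$. The vectors
$w_1,\dots,w_r$ have nonzero degrees and $r\ge2$, so their degrees are smaller
than $d$. By induction they lie in $C_\out$. Then their sum $v$ lies in
$C_\out$, a contradiction. Hence $P_v=0$ and $[y_v]X=0$. So $X_d$ is
supported on $C_\out$. By \eqref{eq_XY} and Lemma \ref{lem_conj}(1), the
support of $Y_d$ satisfies
\[
v_k\le\out(d)+(\inn(d)-\out(d))=\inn(d).
\]

Assume next that $\inn(d)\le\out(d)$. The same argument for $V$ shows that
$Y_d$ is supported on $C_\inn$. By \eqref{eq_XY} and
Lemma \ref{lem_conj}(2), the support of $X_d$ satisfies $v_k\le\out(d)$. The
claim follows.

Thus $\phi_k(U)$ and $\bar\phi_k(V)$ belong to $G_{Q'}$. We define
$\A'=\E_k\cdot\phi_k(U)$. After applying $\phi_k^{-1}$, the second equation of
\eqref{eq_two} becomes $\E(z)\,U\,\E(z)^{-1}=\psi(V)$. Taking logarithms, we
have to show
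\[
\E(z)X_d\,\E(z)^{-1}=\psi(Y_d)
\]
for every $d$. If $\inn(d)\ge\out(d)$, this is Lemma \ref{lem_conj}(1) for
$f=X_d$. Otherwise it is Lemma \ref{lem_conj}(2) for $f=Y_d$.
\end{proof}

\subsection{All mutations}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\A$ be a solution. Proposition \ref{prop_edge}(i), for all $k$, gives
(S1). Let $0\ne v\in N$ be neither axial nor a frieze. Choose a shortest
mutation sequence which takes $v$ out of $N$. Let $t$ be the vertex before
its last step and let $v_t$ be the image of $v$ there. Up to $t$, all the
images of $v$ lie in $N$, and they are nonzero and not axial by
\eqref{eq_axial}. So \eqref{eq_transport} gives $a_v(\A)=a_{v_t}(\A_t)$. This
is zero by Proposition \ref{prop_edge}(ii) for the last step. Hence (S2)
holds.

Conversely, assume (S1) and (S2), and let $k\in I$. A vector
$v\in N\setminus\Z e_k$ with $\mu_k(v)\notin N$ is not a frieze, and it is not
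axial by \eqref{eq_axial}. So Proposition \ref{prop_edge} gives
$\A'\in G_{Q'}$ satisfying \eqref{eq_two}. By symmetry, $\A'$ satisfies (i)
and (ii) for $Q'$. Its remaining attractor invariants are given by
\eqref{eq_transport}. Since $\mu_k$ fixes $ne_i$ for $i\ne k$ and maps $\F(Q)$
onto $\F(Q')$, the series $\A'$ satisfies (S1) and (S2) for $Q'$. We construct
all the $\A_t$ by induction on the distance from the root.

The last assertion follows from Lemma \ref{lem_coord}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The first statement is immediate. By \eqref{eq_pair}, every $\theta_v$
vanishes on central vectors. So, for a central series $h\in G_Q$,
Lemma \ref{lem_add} gives
\[
a_v(\A_Q^\circ\,h)=a_v(\A_Q^\circ)+[y_v]\log h .
\]
Hence a series is of the form $\A_Q^\circ h$ if and only if its attractor
invariants agree with those of $\A_Q^\circ$ at all non-central vectors. Now
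apply Theorem \ref{thm_main}.
\end{proof}

\begin{rem}
If there is no frieze $w\le v$, the proof shows that the coefficient of $y_v$
in a solution is already determined by finitely many of the equations
\eqref{WC}.
\end{rem}

\section{Non-degenerate potentials}

\subsection{Counting series}

Let $W$ be a formal potential on $Q$ over $\mathbb{C}$. We assume that it is
non-degenerate, that is, no iterated mutation of $(Q,W)$ has a $2$-cycle.
Such a potential exists on every $Q$ \cite{DWZ}. Let $\md J$ be the category
of finite dimensional modules over the completed Jacobi algebra. Its objects
are nilpotent representations of $Q$. Let $s_k$ be the simple module at $k$.
A module $M$ is {\it $\theta$-semistable} if $\theta(M)=0$ and
$\theta(M_1)\le0$ for all submodules $M_1$, where $\theta$ is evaluated on
dimension vectors.

\begin{defn}
A series $\A\in G_Q$ is a {\it counting series} for $(Q,W)$ if
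\begin{itemize}
\item its part supported on $\Z e_i$ is $\E_i$ for all $i$, and
\item for every weight $\theta$, we have $[y_w]\A_0^\theta=0$ unless $\md J$
contains a $\theta$-semistable module with dimension vector $w$.
\end{itemize}
\end{defn}

For finite $W$, let $\A_{Q,W}$ be the series whose coefficients are the
normalized weight series of the vanishing cycle cohomology of the stacks of
nilpotent modules. It satisfies the Harder-Narasimhan factorization: for a
slope stability, it is the ordered product of the corresponding series of
semistable modules (\cite{KS2}, \cite[Theorem B]{DM}; compare
\cite[\S3]{Na}). In particular, its middle factor for a rational weight
$\theta$ is the series of $\theta$-semistable modules. On the finitely many
vectors below a given $w$, a real weight has the same signs as some rational
weight. So $\A_{Q,W}$ is a counting series, and Theorem \ref{thm_pot} is a
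special case of the following theorem.

\begin{thm}\label{thm_count}
Every counting series $\A$ for a non-degenerate QP is a solution. We have
$[y_v]\A=[y_v]\A_Q^\circ$ unless there is a frieze $w\le v$.
\end{thm}

\subsection{Mutation of semistable modules}

Let $\md J'$ be the module category of $\mu_k(Q,W)$, with simple modules
$s_i'$. We use the tilting description of a mutation (\cite{KY}; see also
\cite{DWZ} and \cite[\S4]{Na}). It gives equivalences of exact categories
\begin{align}
\{M\in\md J\mid\Hom(s_k,M)=0\}&\simeq\{M'\in\md J'\mid\Hom(M',s_k')=0\},
\label{eq_eq1}\\
\{M\in\md J\mid\Hom(M,s_k)=0\}&\simeq\{M'\in\md J'\mid\Hom(s_k',M')=0\},
\label{eq_eq2}
\end{align}
which act on dimension vectors by $\phi_k$ and $\bar\phi_k$ respectively.

\begin{lem}[{see \cite{Mou}}]\label{lem_ss}
Let $M$ be $\theta$-semistable with dimension vector $w$, and assume
$\theta(e_k)\ne0$. Put $\phi=\phi_k$ if $\theta(e_k)>0$ and $\phi=\bar\phi_k$
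if $\theta(e_k)<0$. Then $\md J'$ contains a
$(\theta\circ\phi^{-1})$-semistable module with dimension vector $\phi(w)$.
\end{lem}
\begin{proof}
Assume $\theta(e_k)>0$ and put $\theta'=\theta\circ\phi^{-1}$. Then
$\Hom(s_k,M)=0$, so $M$ has an image $M'$ under \eqref{eq_eq1}. Let $M_1'$ be
a submodule of $M'$ on which $\theta'$ is maximal. Since $\theta'(s_k')<0$,
we have $\Hom(M_1',s_k')=0$. We also have $\Hom(M'/M_1',s_k')=0$. So $M_1'$
corresponds to a submodule of $M$, and $\theta'(M_1')\le0$. The other case is
dual: use \eqref{eq_eq2} and a quotient on which $\theta'$ is minimal.
\end{proof}

Let $v\in N$ be nonzero and not axial. A weight is {\it $v$-generic} if its
kernel is $\Q v\cap\Z^I$. Such weights are dense among the weights which
vanish on $v$. We call $v$ {\it attracting} for $(Q,W)$ if $\theta_v$ is the
limit of a sequence of $v$-generic weights, each of which admits a nonzero
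semistable module. The dimension vectors of these modules are positive
rational multiples of $v$.

\begin{prop}\label{prop_attr}
An attracting vector is a frieze.
\end{prop}
\begin{proof}
It is enough to show that $\mu_k(v)$ lies in $N$ and is attracting for
$\mu_k(Q,W)$. Let $\theta^{(n)}\to\theta_v$ be as in the definition. We have
$\theta^{(n)}(e_k)\ne0$ because $v$ is not axial. After passing to a
subsequence, the sign of $\theta^{(n)}(e_k)$ is constant.

If the sign is positive, then $\inn_k(v)\ge\out_k(v)$ by \eqref{eq_pair}, and
so $\mu_k(v)=\phi_k(v)$. If it is negative, then $\mu_k(v)=\bar\phi_k(v)$. In
both cases $\mu_k(v)=\phi(v)$ for the map $\phi$ of Lemma \ref{lem_ss}. By
that lemma, each $\theta^{(n)}\circ\phi^{-1}$ admits a semistable module whose
dimension vector is a positive multiple of $\phi(v)$. Hence $\phi(v)\in N$.
It is nonzero and not axial by \eqref{eq_axial}. The weights
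$\theta^{(n)}\circ\phi^{-1}$ are $\phi(v)$-generic and converge to
$\theta_v\circ\phi^{-1}=\theta_{\phi(v)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
Condition (S1) holds by Lemma \ref{lem_coord}(3). Let $v$ be a non-axial
vector with $a_v(\A)\ne0$. We show that $v$ is attracting.

We work modulo the ideal spanned by the $y_w$ with $w\not\le v$. Let $\theta$
be a $v$-generic weight so close to $\theta_v$ that it has the same sign as
$\theta_v$ on every $w\le v$ with $\theta_v(w)\ne0$. Factor
$\A_0^{\theta_v}=h_-h_0h_+$ with respect to $\theta$. Then
\[
\A=(\A_-^{\theta_v}h_-)\cdot h_0\cdot(h_+\A_+^{\theta_v})
\]
is the factorization of $\A$ for $\theta$, and so $h_0=\A_0^\theta$. The
series $h_-$, $h_0$, $h_+$ are supported on $\{\theta_v=0\}$, and
$[y_v]\log h_\pm=0$ because $\theta(v)=0$. By Lemma \ref{lem_add}(1),
\[
[y_v]\log\A_0^\theta=a_v(\A)\ne0 .
\]
Hence $\A_0^\theta\ne1$, and there is a nonzero $\theta$-semistable module.
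So $v$ is attracting.

By Proposition \ref{prop_attr}, condition (S2) holds. Theorem \ref{thm_main}
shows that $\A$ is a solution. The statement on coefficients follows from
Lemma \ref{lem_coord}(1).
\end{proof}

\subsection{Example : friezes in any rank}

Proposition \ref{prop_attr} also produces friezes in cases where the mutation
class is not understood.

\begin{cor}
Assume that a quiver in the mutation class of $Q$ contains an oriented
triangle with multiplicities $a,b\le c\le a+b-2$. Then the solutions for $Q$
depend on infinitely many free parameters.
\end{cor}
\begin{proof}
We may assume that $Q$ itself has $a$ arrows $1\to2$, $b$ arrows $2\to3$ and
$c$ arrows $3\to1$. Take a non-degenerate potential and put $v=e_1+e_2+e_3$.
Consider the representations with dimension vector $v$ on which the arrows
$3\to1$ vanish. For them, the only nontrivial Jacobi relations are the
derivatives along these $c$ arrows. They are $c$ bilinear equations on
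$\mathbb{P}^{a-1}\times\mathbb{P}^{b-1}$, which have a common zero because
$c\le a+b-2$.

The resulting module is uniserial, with top $s_1$ and socle $s_3$. It is
$\theta$-semistable whenever $\theta(v)=0$ and $\theta(e_1)>0>\theta(e_3)$.
Since $\theta_v(e_1)=c-a\ge0$ and $\theta_v(e_3)=b-c\le0$, the weight
$\theta_v$ is a limit of $v$-generic weights of this kind. So $v$ is
attracting, and all its positive multiples are friezes. Now apply
Theorem \ref{thm_main}.
\end{proof}

\end{document}
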